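# Holographic Field Theory without the Mean Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hořava proposed that flat eleven-dimensional space is generated in $OSp(1|32)\times OSp(1|32)$ Chern-Simons theory by many Wilson lines, or partons, whose number scales like an area. His argument assumed a mean field current, and gave the area scaling in order of magnitude for systems of one particular size. We remove these restrictions at the classical level. We construct smooth, exact solutions, sourced by disjoint Wilson loops of two species, which converge to flat space at large level. The convergence is strong enough to force the mean field current, which ordinary particles of positive energy cannot produce. In our solutions the partons linked with a closed space-like nine-surface obey an area law, whatever its size and shape. Their boost charge is $\frac9{10}\,\mathrm{Area}/8\pi G$. This coefficient holds on average for any gas of small loops of comparable density that generates flat space.

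## 1. Introduction

According to the holographic principle [1], the degrees of freedom of a gravitating system are counted by the area of its boundary. Hořava [2] suggested that this could happen in a local field theory: an eleven-dimensional Chern-Simons gravity [3] coupled to Wilson lines. He replaced these partons by a uniform current, chosen so that flat space solves the field equations. The flat solution contains a mass scale $M$, and a system of size $1/M$ then holds about one parton per Planck area of its boundary.

This argument has two gaps. First, the uniform current was postulated. No configuration of Wilson lines was shown to produce it, and the species of partons was explicitly left open. Second, a uniform density of world-lines gives a number proportional to the volume. It agrees with the area only because the size of the system was identified with $1/M$.

Later work has mostly concerned the relation to ordinary supergravity, with the source either absent or put in as a cosmological term [4]. Exact solutions are known for a single point source and for intersecting conical branes [5]. In $2+1$ dimensions, where the vacuum equation is $F=0$, many-body solutions are classical [6]. In eleven dimensions the equation is $F^5=0$, and we know of no earlier solution in which separate partons build up flat space.

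In this paper we close both gaps for the classical theory. After defining partons in Section 2, we show in Section 3 that the mean field current is forced whenever microscopic solutions converge to flat space in the Hölder norm $C^\alpha$ with $\alpha>4/5$. As a consequence, the partons cannot all be ordinary particles.

In Section 4 we construct exact solutions that converge to flat space for any prescribed $\alpha<9/11$. Since $9/11>4/5$, they lie in the range where the partons are indispensable. The partons are small closed loops, charged under a rotation or a boost.

In Section 5 we count the partons whose contours have nonzero intersection number with a spatial region. For infinite world-lines this is Hořava's parton number. For our loops it obeys an area law for every region, with a coefficient that we compute.

Several of our tools are borrowed. The lattice of Section 4.2 is inspired by Regge calculus, its extension to higher curvatures, and the polar duality of polyhedra [7]. Collapsing a field onto a skeleton, and pushing an obstruction to infinity on an open manifold, are standard devices [8]. The Hölder estimate of Section 3 is due to Züst [9]. Building a smooth geometry from loops is the idea of the weave states [10], and an area law from closed loops cut by a surface appears in [11].

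## 2. The theory

### 2.1. Action and equations of motion

We use a mostly plus metric and real $32\times32$ matrices $\Gamma_a$ with $\Gamma_0\Gamma_1\cdots\Gamma_{10}=1$. Set
$$P_a=\tfrac12\Gamma_a,\qquad J_{ab}=[P_a,P_b],\qquad \langle X,Y\rangle=\tfrac18\,\mathrm{tr}\,XY .$$
The algebra $so(10,2)$ spanned by $P_a$ and $J_{ab}$ is embedded in the first $osp(1|32)$ by $\Gamma_a$ and in the second by $-\Gamma_a$. With the pairing averaged over the two factors, the action is
$$S=k\int\omega_{11}-\int\langle A\wedge\mathcal J\rangle,\qquad d\omega_{11}=\tfrac{16}{3}\left(\mathrm{str}\,F_+^6-\mathrm{str}\,F_-^6\right),\qquad k>0. \tag{2.1}$$

Our fields will lie in $so(10,2)$, so that $A=Me^aP_a+\frac12\omega^{ab}J_{ab}$, but we impose the equations of the whole supergroup. The fermionic equations hold trivially. The first factor gives the matrix equation
$$2^9k\,F^5=\mathcal J. \tag{2.2}$$
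The second gives the same equation with $\Gamma_a\to-\Gamma_a$ and $k\to-k$. In all our solutions, the Clifford relations reduce $F^5$ to products of nine or ten distinct $\Gamma$'s. These are converted into $J$'s and $P$'s by the relation $\Gamma_0\cdots\Gamma_{10}=1$, which changes sign with $\Gamma_a$. The second equation therefore follows from (2.2).

On $so(10,2)$, the Lagrangian is [2,3]
$$k\sum_{s=0}^5\binom5s\frac{M^{2s+1}}{2s+1}\,\epsilon\, e^{2s+1}R^{5-s}.$$
Its Einstein-Hilbert term defines Newton's constant,
$$\frac1{16\pi G}=5\cdot 8!\;kM^9. \tag{2.3}$$
We keep $M$ fixed and send $k\to\infty$. Up to a change of units, this is the limit considered in [2].

Flat space is $\bar A=MP_a\,dx^a$. It solves (2.2) with the mean field current
$$\bar{\mathcal J}=10!\,kM^{10}\,P^a\,\iota_a\mathrm{vol},\qquad \mathrm{vol}=dx^0\wedge\dots\wedge dx^{10}. \tag{2.4}$$

### 2.2. Partons

A classical Wilson line on a contour $C$ carries a covariantly constant charge $q$, whose adjoint orbit specifies its species [12]. Its current is $q\,\delta_C$. Since (2.2) is nonlinear, we give each line a finite width.

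A *parton* is a tube, $S^1\times B^{10}$ or $\mathbf R\times B^{10}$, throughout which
$$Dq=0,\qquad \mathcal J=q\,\rho . \tag{2.5}$$
Here $\rho$ is a smooth ten-form supported inside the tube. It is an average of $\delta_C$, with positive weight of total mass one, over contours running along the tube. We require $\iota_{\dot C}F=0$ on these contours, so that their own equations of motion hold.

A *microscopic solution* is a smooth solution of (2.2) with a locally finite family of disjoint partons, and with $F^5=0$ outside them. A field with $F^5=0$ will be called a *vacuum*.

The width of a parton can be reduced at will by a diffeomorphism. The essential condition is that $Dq=0$ holds across the tube as well as along it, as it does for a smoothed conical defect. This gives each parton an unambiguous charge. It also excludes the mean field itself, since $\bar A$ has no nonzero covariantly constant section in $so(10,2)$ on any open set.

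## 3. The mean field and Mach's principle

*If microscopic solutions $A_k$ converge to $\bar A$ in $C^\alpha$ on compact sets, with $\alpha>4/5$, then*
$$k^{-1}\left(\mathcal J_k-\bar{\mathcal J}\right)\to0\quad\text{as distributions.} \tag{3.1}$$

To see this, pair $F^5$ with a test one-form. The result is a sum of integrals
$$I=\int f_0\,df_1\wedge\dots\wedge df_j\wedge(\text{constant form}),\qquad j\le5 .$$
Here $f_1,\dots,f_j$ are components of $A$, and $f_0$ is a test function times a polynomial in $A$. For $j=5$, $f_0$ is independent of $A$.

Such an integral is bounded by the product of the norms $\|f_l\|_{C^{\alpha_l}}$ whenever $\alpha_0+\dots+\alpha_j>j$ [9]. We recall the reason. Mollify each $f_l$ at scale $t$, differentiate $I$ in $t$, and integrate by parts to remove $d$ from $\partial_tf_l$. Every factor is then bounded by a constant times $t^{\alpha_l-1}\|f_l\|_{C^{\alpha_l}}$, and the product is integrable at $t=0$.

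For $j=5$ we need $1+5\alpha>5$, and for $j\le4$ we need $(j+1)\alpha>j$. Both hold for $\alpha>4/5$. By multilinearity $F_k^5\to\bar F^5$, which is (3.1).

In this topology, then, flat space cannot be approached without matter. The matter also cannot be conventional. Call a parton *ordinary* if its contours are future-directed and causal, and its momentum $p_a=\langle q,P_a\rangle$ satisfies $p_0\ge|\vec p\,|$. Its spin is unrestricted. For $f\ge0$, consider the test form
$$\eta=f\Big(P_0\,dx^0-\sum_{i=1}^{10}P_i\,dx^i\Big).$$
Each ordinary parton contributes $\int f\,(p_0\,dx^0-\vec p\cdot d\vec x)\ge0$ to $\int\langle\eta\wedge\mathcal J\rangle$. The current (2.4) gives $-9\cdot10!\,kM^{10}\int f<0$. Hence *ordinary partons alone cannot generate flat space* in the sense above.

## 4. Flat space from Wilson loops

This section establishes the following result.

*Fix $\beta>0$ and $\alpha<9/11$. For all sufficiently large $k$ there are microscopic solutions $A_k$ on $\mathbf R^{11}$ which converge to $\bar A$ in $C^\alpha$ on compact sets. Their partons are closed loops whose size tends to zero. Each charge is conjugate either to $\beta J_{12}$ or to $\beta_k'J_{01}$, where $\beta'_k\to\beta$.*

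In particular, on any compact set the vielbein is eventually invertible, and the metric converges uniformly to the Minkowski metric.

We work on a cubic lattice of spacing $h$, with loops of side $r=mh$, where $m$ is an integer. Write
$$y=x/h,\qquad \varepsilon=Mh .$$
Until Section 4.6, $r$ stays in an interval $[r_0,2r_0]$ with $Mr_0$ small. The symbol $O(\varepsilon^n)$ denotes a bound on a quantity and on each of its $y$-derivatives. The constants may depend on $r_0$, but not on $k$ or on the lattice site.

Two facts will be used repeatedly. The pull-back of a vacuum by any smooth map is a vacuum. Every connection in nine or fewer dimensions is a vacuum.

### 4.1. The loops and their charges

In every coordinate two-plane of the lattice, take the squares of side $m$ whose lower left corner $(i,j)$ satisfies $i\equiv j \pmod m$. Each edge in the plane lies on exactly two squares, which are mirror images across it. A generic point of the plane lies inside $m$ squares.

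Orient a square in the $(a,b)$ plane by $dx^a\wedge dx^b$, and write its charge as $q=\xi J^{ba}+uP^a+vP^b$. The transport equation $dq+[\bar A,q]=0$ reads
$$\begin{aligned}&\text{along }x^a:&& u'=0,&& v'=M\xi,&& \xi'=M\eta_{aa}v,\\ &\text{along }x^b:&& v'=0,&& u'=-M\xi,&& \xi'=-M\eta_{bb}u.\end{aligned}$$
Let $\tau_0=\tan(Mr/2)$, and let $\tau_a=\tau=\tanh(Mr/2)$ for $a\neq0$. There is a single-valued solution in which $\xi$ takes the same value $z_{ab}$ at all four corners. It has $u=\pm z_{ab}\tau_b$ on the lower and upper sides, and $v=\pm z_{ab}\tau_a$ on the right and left sides. This charge is conjugate to $\beta_{ab}J^{ba}$, with
$$\beta_{ab}^2=z_{ab}^2\left(1-\eta_{aa}\tau_a^2-\eta_{bb}\tau_b^2\right).$$
We set $(\beta_{ab},z_{ab})=(\beta,z)$ for space-like planes and $(\beta',z')$ for time-like ones.

On an edge in direction $a$, let $q_\pm$ be the charges of the two adjacent $(a,b)$ squares, both counted as flowing towards increasing $x^a$. Their $\xi$ and $v$ components cancel, leaving
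$$q_++q_-=2z_{ab}\tau_b\,P^a. \tag{4.1}$$

### 4.2. A lattice of de Sitter cubes

Let $dS_{11}$ be the unit quadric in $\mathbf R^{10,1}\oplus\mathbf Re_\natural$, with $e_\natural^2=1$. Consider in it the cube
$$X=\frac{\varepsilon y^ae_a+e_\natural}{\sqrt{1+\varepsilon^2y^2}},\qquad |y^a|\le\tfrac12 .$$
Its faces are totally geodesic. In a suitable frame, its vielbein is $\theta^a=\varepsilon\,dy^a+O(\varepsilon^3)$ and its Levi-Civita connection is $O(\varepsilon^2)$. The curvature is $F=\frac14(\theta^a\Gamma_a)^2$. Adding to the tangent bundle a parallel vector $e_\sharp$ with $e_\sharp^2=-1$ makes this an $so(10,2)$ connection.

Along the face $y^a=\pm\frac12$, the vector
$$N_{a\pm}=\pm\eta^{aa}e_a-\tfrac\varepsilon2e_\natural+\tfrac\varepsilon2e_\sharp$$
is parallel, because its first two terms form a constant vector tangent to $dS_{11}$. Its square is $\eta^{aa}$, and $N_{a\pm}\cdot N_{b\pm}=0$ for $a\ne b$ and all signs.

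Tile $\mathbf R^{11}$ by mirror images of the cube, gluing the bundles across each face by the reflection in its vector $N$. Reflections belonging to adjacent faces commute, so the gluing is consistent in every codimension. It preserves the connection along the faces.

Use the symmetries $y^a\to-y^a$ to regard all cubes as translates, centered at the sites $n\in\mathbf Z^{11}$. The transition function from $n$ to $n+e_a$ is then the product of the reflections in $N_{a+}$ and $e_a$. With the appropriate sign of $e_\sharp$, it equals
$$e^{-\varepsilon P_a}+O(\varepsilon^2). \tag{4.2}$$

A face normal to $a$ has volume $v_a=\varepsilon^{10}(1+O(\varepsilon^2))$. On it, $P^a$ is covariantly constant in an adapted frame, and the flux of $2^9kF^5$ is $10!\,k\,v_aP^a$. We require this to equal the sum of (4.1) over $b$:
$$10!\,k\,v_0=20z'\tau,\qquad 10!\,k\,v_1=18z\tau+2z'\tau_0 . \tag{4.3}$$
For given $m$ and $r$, these equations determine
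$$\beta'=\beta\left(1+O(M^2r^2)\right),\qquad k=\frac{\beta\,m^{10}}{9!\,(Mr)^9}\left(1+O(M^2r^2)\right), \tag{4.4}$$
with absolute constants in the error terms. By continuity in $r$, every large $k$ is attained for some integer $m$ and some $r\in[r_0,2r_0]$.

Cut each face normal to $a$ into ten boxes, by hyperplanes of constant $y^{a+1}$ (indices mod 11). Assign one box to each $b\ne a$. By (4.3), the cuts can be placed so that the flux through box $b$ is exactly (4.1).

Finally, pull the bundle back by a *staircase map* $\Sigma$. This acts on each coordinate by a smooth nondecreasing function that commutes with integer translations. It collapses a neighborhood of each half-integer, and of each cut, onto that value.

The resulting connection and transition functions are smooth. Near the walls between cubes, the field is pulled back from the faces. Near an edge parallel to the time axis, it is pulled back from that edge and is therefore flat. We call this last region a *channel*. The field in the interior of the cubes will be discarded.

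### 4.3. Splitting the flux

We must divide the flux through each box between two partons whose charges do not commute. This is possible because (2.2) is linear on a suitable class of fields.

Fix $a\ne b$. Let $i,j$ run over the other nine directions, and let $\gamma=\pm\Gamma_a\Gamma_b$ be the product of the nine $\Gamma_i$. Let $\mathcal N$ be the quadric $Z^iZ_i+w^2=1$, with vielbein $\theta^i$, volume form $\mathrm{vol}_9$ and Levi-Civita connection $\omega_9$. Consider
$$A=\omega_9+\tfrac12E^i\gamma^{-1}\Gamma_i\,ds,\qquad E^i(Z,s)\in\mathrm{span}(P_a,P_b,J_{ab}). \tag{4.5}$$
The matrix $E^i\gamma^{-1}$ is a combination of $1,\Gamma_a,\Gamma_b$, so $A$ lies in $so(10,2)$. With $\Theta=\theta^i\Gamma_i$, its curvature is
$$F=\tfrac14\Theta^2+\tfrac12DE^i\,\gamma^{-1}\Gamma_i\wedge ds .$$
Since $\Theta^{10}=0$ and $ds\wedge ds=0$, $F^5$ is linear in $E$. Both $E^i\gamma^{-1}$ and $[\Theta^2,\Gamma_i]=-4\theta_i\Theta$ commute with $\Theta^2$. In particular,
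$$\sum_{p=0}^4\Theta^{2p}\,\Gamma_i\,\Theta^{8-2p}=\tfrac52\{\Gamma_i,\Theta^8\}=5\cdot8!\;\gamma\,\iota_i\mathrm{vol}_9 .$$
Using $D\theta^i=0$, we obtain the exact Gauss law
$$2^9k\,F^5=d\mathcal E\wedge ds,\qquad \mathcal E=5\cdot8!\,k\,E^i\,\iota_i\mathrm{vol}_9 . \tag{4.6}$$
The computation remains valid after pull-back to any manifold, with $E^i$ arbitrary functions there.

Take a ball $B\subset\mathcal N$ whose radius is a small multiple of $\varepsilon$. Choose an eight-form $\upsilon$ on it such that $d\upsilon$ is a nonnegative bump of unit integral, compactly supported in $B$. The *core* $A_q$ is the field (4.5) on $B\times[0,1]$ with $\mathcal E=q\upsilon$; we call its last coordinate $\sigma$. This field commutes with $q$, and its current is $q\,d\upsilon\wedge d\sigma$. It will be the cross-section of a parton.

The field on a face normal to $a$ is itself of the form (4.5). The hyperplane containing that face is spanned by the $e_i$, by $e_b$, and by one more unit vector $e'$. Write
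$$X=Z+w\,(e'\cos s+e_b\sin s),$$
with hyperbolic functions if $b=0$. Then $s$ depends only on $y^b$, and the metric is $g_{\mathcal N}+\eta_{bb}w^2ds^2$. The connection consists of $\omega_9$ and $\omega^{bi}=\nabla^iw\,ds$. This is (4.5) with some $\mathcal E_0\propto P^a$, in a frame that differs from that of the cube by $O(\varepsilon^2)$.

Now take box $b$ on the face between $n$ and $n+e_a$. Work in the frame of cube $n$, and evaluate $q_\pm$ at the site $n$. Let $\sigma(s)$ be the fraction of the volume of the box lying below $s$. Place two disjoint isometric copies $B_\pm$ of $B$ at fixed values of $Z$ inside the box, away from the cuts. On each slice of constant $s$, choose $\mathcal E$ so that
$$\begin{aligned}d\mathcal E&=\sigma'(s)\,(q_+\,d\upsilon_++q_-\,d\upsilon_-),\\ \mathcal E&=\sigma'(s)\,q_\pm\upsilon_\pm&&\text{on }B_\pm,\\ \mathcal E&=\mathcal E_0&&\text{when pulled back to the boundary of the slice.}\end{aligned} \tag{4.7}$$

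The first and third conditions are compatible because $d\mathcal E$ and $d\mathcal E_0$ have the same integral over the slice, by (4.1) and the choice of the box. They are solved, smoothly in $s$, by integrating one variable at a time. The error in the second condition is then closed near $B_\pm$, and is removed by adding an exact form supported there. Since $k\varepsilon^{10}$ is bounded below by (4.4), the new connection is $O(\varepsilon^2)$.

To fit this field to its neighbors, pull it back by $\Sigma$ and use $E_0+\chi\,(E-E_0)$. The cutoff $\chi$ vanishes near the boundary of the box, and differs from one only where $\Sigma$ maps into that boundary. There $\Sigma^*\big((\mathcal E-\mathcal E_0)\wedge ds\big)=0$, by (4.7) on the side facets and by $ds=0$ on the end facets. By (4.6), the cutoff creates no current.

Extend the field on each face independently of the normal coordinate. We now have an exact solution in a thin neighborhood of all the walls. It is a vacuum except for twenty cores on each face, and the channels are unchanged.

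### 4.4. Joining the cores

Each square that passes through the site $n$ enters the cube at $n$ through one core and leaves through another. Let $q(n)$ be its charge at $n$.

In the frame of this cube, both cores are pull-backs of $A_{q(n)}$, up to gauge transformations $1+O(\varepsilon^2)$. Indeed, conjugation by $e^{-\varepsilon P_a}$ in (4.2) is exactly the transport used in Section 4.1, and it fixes $\omega_9$ and $\gamma^{-1}\Gamma_i$. For a square running towards decreasing $x^a$, we use that $q\to-q$, $\sigma\to1-\sigma$ leaves the core unchanged.

Join the paired cores by disjoint tubes inside the cube. Their ends have compatible orientations, since each carries unit flux in the direction of the square. On each tube use a pull-back of $A_{q(n)}$, interpolating linearly between the two monotone parametrizations of $\sigma$, and also between the two small gauge transformations. The tubes close up into loops that satisfy all conditions of Section 2.2. Their contours are the curves of constant $(Z,\sigma)$, and their outer shells are vacua.

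Extend the connection over the rest of the cube by a cutoff, keeping it $O(\varepsilon^2)$. It is not yet a solution there, but the failure can be confined to a ball.

To do so, span a two-disc between each tube and the boundary of the cube. In eleven dimensions these discs can be chosen embedded, mutually disjoint, and disjoint from the other tubes. Pull back the field by a smooth map which is the identity on the tubes and near the walls, and which projects a neighborhood of the rest of each disc onto the disc. Make the transition where the field is already a vacuum.

The field is now a solution near the walls, tubes and discs. Each thickened disc is a two-handle cancelling the one-handle formed by its tube. This neighborhood is therefore a collar of the boundary of the cube, and its complement is a ball $\mathcal B_n$.

There are finitely many ways to pair the cores, and the charges and positions vary in compact sets. All choices can therefore be made with uniform bounds.

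### 4.5. Removing the last obstruction

In the cube at $n$, change frame by $\exp\big(\varepsilon(y-n)^aP_a\big)$. By (4.2), the new frames agree on overlaps up to $O(\varepsilon^2)$. Averaging them with a partition of unity and orthonormalizing gives a global gauge in which
$$A=\varepsilon P_a\,dy^a+O(\varepsilon^2). \tag{4.8}$$
This form is preserved under pull-back by a fixed map $\Psi$ of bounded displacement, provided we follow it by the gauge transformation $\exp\big(-\varepsilon(\Psi(y)-y)^aP_a\big)$.

Consider a column of cubes along the time axis, and the part of one channel that lies inside it. Divide the ten-dimensional cross-section of this part into a *loading box* and an adjacent *storage box*. We describe the cubes with $n^0\ge0$. The others are treated in the same way with time reversed.

Join $\mathcal B_n$ to the loading box on the top face of its cube, by a path avoiding the partons and the storage box. A neighborhood of the ball and the path is a half-ball attached to the top face. There is therefore a smooth embedding $\Psi$ of the cube into itself which misses $\mathcal B_n$ and is the identity outside this half-ball.

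Pulling back by $\Psi$ gives an exact solution in the whole cube. On the boundary, the field has changed only inside the loading box on the top face. In the gauge where the flat field of the channel vanishes, the change is a compactly supported ten-dimensional vacuum $b_n=O(\varepsilon^2)$. After a reparametrization of time near the top face, $b_n$ can be continued into the future as a static field. It carries no current.

It remains to make room for all the $b_n$. Fix $\delta>0$, and stack layers of thickness $w_j=c\,j^{-1-\delta}$ in the storage box, starting from the side far from the loading box. They fit if $c$ is small. Cut layer $j$ into cubic slots of side $w_j$, and number the slots layer by layer. The first $j$ layers contain of order $j^{10+9\delta}$ slots, so slot number $l$ has side
$$w\ge c'\,l^{-\kappa},\qquad \kappa=\frac{1+\delta}{10+9\delta}. \tag{4.9}$$

In the lower half of the next cube, shrink $b_n$ to the size of the first free slot. Align it with that slot inside the loading box, and slide it in through the empty layers. It then stays there forever. These motions are pull-backs of $b_n$ by time-dependent dilations and translations, so they preserve $F^5=0$. The supports of different $b_n$ never meet, and the upper half of each loading box remains free for the next ball.

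Only finitely many $b_n$ enter any cube. We have obtained a microscopic solution on all of $\mathbf R^{11}$.

### 4.6. The limit of large level

Fix a compact set in the coordinates $x$. It meets only slots with $l=O(1/h)$, and the gauge transformations that trivialize the channels are bounded on it.

Away from the $b_n$, (4.8) gives $|A-\bar A|\le Ch$ and $|\partial_x(A-\bar A)|\le C$. For a $b_n$ being compressed to size $w$, the bounds are $Ch/w$ and $C/w^2$. Interpolating and using (4.9),
$$\|A-\bar A\|_{C^\alpha}\le C\,h^{1-\alpha}w^{-1-\alpha}\le C'\,h^{\,1-\alpha-\kappa(1+\alpha)} . \tag{4.10}$$
The exponent is positive for $\alpha<(1-\kappa)/(1+\kappa)$. As $\delta\to0$ we have $\kappa\to1/10$, and this bound tends to $9/11$.

At fixed $r_0$, (4.4) gives $h\to0$ and $m\to\infty$ as $k\to\infty$. Now let $r_0\to0$ with $k$, slowly enough that $m\to\infty$, that (4.10) tends to zero on every compact set, and that the $O(\varepsilon)$ changes of the charges in the global gauge tend to zero. Then $\beta'\to\beta$, and the charge of each $(a,b)$ loop tends to $\beta J^{ba}$. This completes the construction.

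The factorized Chern-Simons terms allowed in [2] do not affect these solutions. Their field equations are ten-forms polynomial in $F$, each containing a factor $\mathrm{tr}F^2$ or $\mathrm{tr}F^4$. On a dense open set, our field is locally pulled back either from at most nine dimensions or from (4.5), where both traces vanish.

## 5. Holography

### 5.1. An area law for every surface

Let $\Omega$ be a bounded space-like region with piecewise smooth boundary $S$. The intersection number of a loop with $\Omega$, counted positively towards the future, is its linking number with $S$. Let $N(S)$ be the number of partons for which it is nonzero. These are the partons in $\Omega$ that are not accompanied there by their own antiparton. For infinite time-like world-lines, $N(S)$ is simply the number of partons in $\Omega$, as in [2].

Let $u$ and $n$ be the future and outward unit normals of $S$, and let $n^{ab}=u^an^b-u^bn^a$. Define $Q(S)$ as the sum of the boost charges $\langle q,u^an^bJ_{ab}\rangle$ of the linked partons, each taken with the sign of its linking number.

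*For the solutions of Section 4 and every fixed $S$, as $k\to\infty$,*
$$N(S)=\frac{9+o(1)}{80\pi G\beta}\int_S\sum_{a<b}|n_{ab}|,\qquad Q(S)=\left(\frac9{10}+o(1)\right)\frac{\mathrm{Area}(S)}{8\pi G}. \tag{5.1}$$

For a surface at fixed time, the integral lies between $\mathrm{Area}(S)$ and $\sqrt{10}\,\mathrm{Area}(S)$. For a coordinate box it equals the area. The formula for $Q$ is Lorentz invariant and retains no trace of the lattice.

To derive (5.1), first take a flat piece of $S$. Its projection onto the nine coordinates other than $a,b$ multiplies areas by $|n_{ab}|$. Per unit area, it therefore meets $|n_{ab}|/h^9$ lattice planes of type $(a,b)$. Each intersection point lies inside $m$ squares. The signed density of linked squares is thus $-\nu\,n_{ab}$, where (4.4) and (2.3) give
$$\nu=\frac m{h^9}=\frac{9!\,kM^9}{\beta}\,(1+o(1))=\frac{9+o(1)}{80\pi G\beta}.$$
Each of these squares has boost charge $\beta n^{ab}+o(1)$. Since $\sum_{a<b}n_{ab}n^{ab}=-1$, both formulas follow for flat pieces.

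For general $S$, use patches of diameter $r^{2/3}$. Each lies within $O(r^{4/3})$ of its tangent plane, and each parton lies within $O(h)$ of its square. Replacing the patch by the plane and the parton by the square can change a linking number only if the square comes within $d=O(r^{4/3}+h)$ of $S$.

Such a square traverses at least of order $d/h$ cubes in the $2d$-neighborhood of $S$. That neighborhood contains $O(d^2/h^{11})$ cubes, each traversed by 220 squares. The number of exceptions is therefore
$$O(d/h^{10})=\nu\,O(r^{1/3}+1/m).$$
Squares within $O(r)$ of the boundaries of the patches number $\nu\,O(r^{1/3})$. Both errors are $o(\nu)$, which proves (5.1).

### 5.2. Universality of the coefficient

The factor $9/10$ is fixed by the field equations. Consider any microscopic solutions converging to $\bar A$ as in Section 3, with closed partons and bounded charges. Assume that the lengths $\ell$ of the contours tend to zero uniformly, and that $\sum\ell^2\le Ck$ in every unit cube. Sums over partons include the average over contours. Our solutions satisfy these conditions.

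Along a contour through $x_0$,
$$q=q_0-M(x-x_0)^a[P_a,q_0]+o(\ell).$$
Put $s_{i0}=\langle q_0,J_{i0}\rangle$ and $\mathcal S^{i0}=\oint x^i\,dx^0$, where $i$ now runs over the ten spatial directions. Testing (3.1) with $fP_0\,dx^0$ gives
$$\sum_{\rm partons}\ \sum_i\left(Mf\,s_{i0}+p_0\,\partial_if\right)\mathcal S^{i0}=10!\,kM^{10}\int f+o(k).$$
After taking $k\to\infty$, let $f$ be a smoothed characteristic function of a very large cube. The gradient term is a boundary effect. The mean density of $\sum_is_{i0}\mathcal S^{i0}$ is therefore $10!\,kM^9$.

Now let $S$ bound a spatial cube of side $L$, and average $Q(S)$ over translations, counting linking numbers with multiplicity. The intersection number of a loop with the half-space $\{x^0=t,\ x^i<c\}$ integrates over $(t,c)$ to $-\mathcal S^{i0}$. Its boost charge for that face is $-s_{i0}$. Both signs reverse on the opposite face. The edges of the cube contribute $O(\ell^3)$ per loop, which is negligible. Hence, to leading order,
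$$\overline{Q(S)}=2L^9\cdot10!\,kM^9=\frac9{10}\,\frac{20L^9}{8\pi G},$$
and $20L^9$ is the area of $S$.

We add two remarks.

(1) The mean field alone does not imply an area law. If Section 4.3 is omitted and whole faces serve as cores, the same construction gives infinite lines along the eleven axes, with charges proportional to $P^a$. For charges of order one, a cube of side $L$ then has $N\sim k(ML)^{10}$. This is comparable to $\mathrm{Area}/G$ only for $L\sim1/M$, which is the situation considered in [2]. The area law at all sizes comes from closing the partons into small loops.

(2) A boost charge $Q$ at the Unruh temperature corresponds to an entropy $2\pi Q$, a relation used for spin networks in [13]. In our case $2\pi Q$ is nine tenths of $\mathrm{Area}/4G$. We have not counted states, and do not claim that this quantity is an entropy.

## 6. Comments

The flat space of holographic field theory is a limit of exact microscopic solutions, with the original gauge group and action. Two species of Wilson loops suffice to generate it, and the partons that a region shares with its exterior are counted by the area of its boundary.

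Our analysis is classical. The charges we use do not have positive energy, and Section 3 shows that some departure from ordinary matter is unavoidable. We have not determined which representations of the supergroup quantize their orbits. The convergence (4.10) holds for partons whose width is a fixed fraction of their spacing, and we do not know whether the exponent $9/11$ can be improved.

We have not studied fluctuations around these solutions, so the conjecture of [2] that they are described by eleven-dimensional supergravity is not addressed. A first step would be to extend Section 4 to curved backgrounds. The main missing ingredient is a replacement for the de Sitter cubes, whose symmetry made the Gauss law (4.6) available.
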